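# Charge on semistandard $k$-tableaux: the weak bijection, Hall–Littlewood expansions and graded branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapointe and Pinto proved that their charge on $k$-tableaux is compatible with the weak bijection of Lam, Lapointe, Morse and Shimozono when the tableau is standard. We prove this for every partition weight. We deduce their conjectured charge formula for the $k$-Schur expansion of Hall–Littlewood polynomials, and the conjectured path formula for graded $k$-Schur branching.

## 1. Introduction

### 1.1 Definitions

Diagrams are French and $\trianglelefteq$ is dominance order. Fix $k$. For a partition $\lambda$, let $\lambda^\circ$ be its *interior*, the cells of hook length greater than $k$. Put
$$\mathrm{rs}(\lambda)=\lambda-\lambda^\circ,\qquad \mathrm{cs}(\lambda)=\lambda'-(\lambda^\circ)'.$$
If both are partitions, $\lambda$ is a *$k$-shape*. All $k$-cores and $(k+1)$-cores are $k$-shapes.

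A *strip* of rank $r$ is a horizontal strip $\mu/\lambda$ of $k$-shapes such that $\mathrm{rs}(\mu)/\mathrm{rs}(\lambda)$ is a horizontal strip and $\mathrm{cs}(\mu)/\mathrm{cs}(\lambda)$ is a vertical strip, both of size $r$. Its *modified* rows and columns are those where $\mathrm{rs}$, respectively $\mathrm{cs}$, increases.

A *$k$-shape tableau* of weight $\alpha$ is a chain $\emptyset=T_0\subseteq\dots\subseteq T_\ell$ of strips of ranks $\alpha_1,\dots,\alpha_\ell$. It is a *$k$-tableau* if every $T_j$ is a $(k+1)$-core. **All weights in this paper are partitions.**

We recall the charge of [LP, §4]. The cell $(i,c)$ has diagonal $c-i$ and residue $c-i \bmod (k+1)$. In a $k$-tableau the cells containing $j$ have exactly $\alpha_j$ residues. Represent each residue by its highest such cell.

Extract sequences of representatives as follows. Start at the rightmost unused $1$. From a $j$ of residue $a$, pass to the first unused $j+1$ in the residue order $a-1,a-2,\dots$. Give each $1$ index $0$. On passing from a cell $u$ to a cell $u'$, the index

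- increases by $1+d$ if $u$ is weakly above $u'$;
- decreases by $d$ otherwise.

Here $d$ counts the diagonals strictly between the two cells that have the residue of $u$ in the first case, and of $u'$ in the second. The *charge* $\mathrm{ch}$ is the sum of all indices.

The poset of $k$-shapes [LLMS2] is generated by *row moves* and *column moves*. The charge of a path is the number of cells added by its column moves. Let $\overline{\mathcal P}^k(\lambda,\mu)$ be the set of paths from $\lambda$ to $\mu$ modulo diamond equivalence, which preserves charge.

The *weak bijection* takes a $k$-tableau $Q$ of shape $\lambda$ and weight $\alpha$, with $\alpha_1\le k-1$, to a pair $(Q',[\mathbf p])$. Here $Q'$ is a $(k-1)$-tableau of weight $\alpha$ and of some shape $\mu$, and $[\mathbf p]\in\overline{\mathcal P}^k(\lambda,\mu)$.

### 1.2 Previous results

Lapointe and Pinto [LP, Theorem 1] proved $\mathrm{ch}(Q)=\mathrm{ch}(Q')+\mathrm{ch}(\mathbf p)$ for $\alpha=(1^N)$. They left the semistandard case open, the obstacle being the lack of a charge on semistandard $k$-shape tableaux. Dalal [D] proved that $\mathrm{ch}$ is nonnegative for all partition weights. Other formulations of affine charge appear in [DM, MS].

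Blasiak, Morse, Pun and Summers proved that the graded $k$-Schur functions $s^{(k)}_\lambda(x;t)$ branch positively [BMPS1]. They also proved that the modified Hall–Littlewood polynomials $H_\alpha(x;t)$ are $k$-Schur positive [BMPS2]. Kato [K] lifted both results to module filtrations.

The formulas of [BMPS1, BMPS2] use spin on strong tableaux, not charge on $k$-tableaux or on paths. In [BMPS2, Table 1] the functions defined by charge remain a separate, conjecturally equivalent, candidate for the $k$-Schur functions. To my knowledge the three theorems below were open.

### 1.3 New results

**Theorem A.** *Let $k\ge2$ and let $\alpha$ be any partition with $\alpha_1\le k-1$. If the weak bijection sends a $k$-tableau $Q$ of weight $\alpha$ to $(Q',[\mathbf p])$, then*
$$\mathrm{ch}(Q)=\mathrm{ch}(Q')+\mathrm{ch}(\mathbf p).$$

For $\lambda_1\le k$, let $\mathfrak c_k(\lambda)$ be the $(k+1)$-core with $\mathrm{rs}=\lambda$. Let $K^{(k)}_{\lambda\alpha}(t)$ be the sum of $t^{\mathrm{ch}(Q)}$ over $k$-tableaux of shape $\mathfrak c_k(\lambda)$ and weight $\alpha$. Put
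$$b^{(k)}_{\delta\lambda}(t)=\sum_{[\mathbf p]\in\overline{\mathcal P}^k(\mathfrak c_k(\lambda),\,\mathfrak c_{k-1}(\delta))}t^{\mathrm{ch}(\mathbf p)}.$$

**Theorem B** (conjectured in [LP, (1.5)]). *For $\alpha_1\le k$,*
$$H_\alpha(x;t)=\sum_\lambda K^{(k)}_{\lambda\alpha}(t)\,s^{(k)}_\lambda(x;t).$$

**Theorem C** (conjectured in [LLMS2, §1.2] and [LP, §8]). *For $\delta_1\le k-1$,*
$$s^{(k-1)}_\delta(x;t)=\sum_\lambda b^{(k)}_{\delta\lambda}(t)\,s^{(k)}_\lambda(x;t).$$
*Moreover, the functions $\mathfrak S^{(k)}_\lambda=\sum_\alpha K^{(k)}_{\lambda\alpha}(t)m_\alpha$ satisfy $\mathfrak S^{(k)}_\lambda\equiv\sum_\delta b^{(k)}_{\delta\lambda}(t)\,\mathfrak S^{(k-1)}_\delta$ modulo the $m_\alpha$ with $\alpha_1\ge k$.*

For weights that are not partitions, [LP] define charge through a conjectural symmetric group action. We neither use nor establish that action.

Sections 3–5 extend charge to all $k$-shape tableaux as the value of a minimum-cost flow problem. Section 6 follows this value along the weak bijection one move at a time, as [LP] do in the standard case. Section 7 deduces Theorems B and C by a rigidity argument based on the shift invariance discovered in [BMPS1].

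## 2. Results used

**(F1) Cores** [LM1, LLMS1, LLMSSZ]. The map $\mathrm{rs}$ is a bijection from $(k+1)$-cores to partitions with parts at most $k$. Strict containment of cores strictly increases $|\mathrm{rs}|$.

The strips of rank $r\le k$ between $(k+1)$-cores are obtained by choosing $r$ distinct residues and, for each in turn, adding all addable cells of that residue. At least one cell must be added each time, and $a$ must precede $a+1$ if both are chosen.

We have $K^{(k)}_{\lambda\alpha}(1)=0$ unless $\lambda\trianglerighteq\alpha$, and $K^{(k)}_{\alpha\alpha}(1)=1$.

**(F2) Moves and maximal strips** [LLMS2, §§2, 4]. A row move is a horizontal strip of $k$-shapes that preserves $\mathrm{rs}$. A column move is a vertical strip that preserves $\mathrm{cs}$. We need no further property of moves.

A maximal strip $S=\mu/\lambda$ has no augmentable corner. An addable cell $a$ of $\mu$ is an *augmentable corner* in either of these cases:

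- adding $a$ puts into the interior a cell of its row that lies in a modified column of $S$;
- $a$ is not on top of a cell of $S$, and adding $a$ puts into the interior a cell of its column that lies in a modified row of $S$.

**(F3) The weak bijection** [LLMS2, canonical pushout sequences]. Let $\mathbf p_0$ be the empty path. The strip $Q_j/Q_{j-1}$ is carried along $\mathbf p_{j-1}$ through a succession of squares
$$\begin{matrix}\lambda&\xrightarrow{\ m\ }&\nu\\ \downarrow&&\downarrow\\ \mu&\xrightarrow{\ \tilde m\ }&\eta\end{matrix}\tag{2.1}$$
whose vertical arrows are strips. Each square is of one of two kinds.

- *Augmentation:* $m$ is empty and $\tilde m$ is a move.
- *Pushout:* $\mu/\lambda$ is maximal, $m$ is the next move of $\mathbf p_{j-1}$, and $\tilde m$ is empty or a move of the same type (row or column) as $m$.

The moves $\tilde m$ form $\mathbf p_j$, and the last strip is $Q'_j/Q'_{j-1}$. Finally $\mathbf p=\mathbf p_\ell$.

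**(F4) Graded $k$-Schur functions** [BMPS1, BMPS2]. The $s^{(k)}_\lambda$ form a basis of the span of the $H_\alpha$ with $\alpha_1\le k$, and $s^{(k)}_\lambda\in s_\lambda+\sum_{\nu\rhd\lambda}\mathbb N[t]s_\nu$. For partitions with at most $\ell$ parts,
$$e_\ell^\perp s^{(k+1)}_{\lambda+1^\ell}=s^{(k)}_\lambda,\qquad e_\ell^\perp H_{\alpha+1^\ell}=H_\alpha .$$

**(F5) The case $t=1$** [LM2, LLMS1]. Theorem B holds at $t=1$. Also $\omega s^{(k)}_\lambda(x;1)=s^{(k)}_{\lambda^*}(x;1)$, where $\lambda^*=\mathrm{cs}(\mathfrak c_k(\lambda))$.

**(F6) Ordinary charge** [LS, LLT]. The Lascoux–Schützenberger charge $\mathrm{ch}_{LS}$ is constant on Knuth classes, and $H_\alpha=\sum_T t^{\mathrm{ch}_{LS}(T)}s_{\mathrm{sh}(T)}$ over semistandard tableaux of weight $\alpha$. The column $\ell\cdots21$ is central in the plactic monoid on $\{1,\dots,\ell\}$.

## 3. Flows on a periodic line

Let $\Omega$ be a totally ordered set with an order automorphism $P\mapsto P+1>P$ whose orbits are unbounded in both directions. A *cut* is a nonempty proper initial segment of $\Omega$. Cuts are ordered by inclusion. For cuts $z\le y$ write $(z,y)=y\setminus z$.

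A *flow* of size $r$ is a collection of $r$ *paths* $P_1\ge\dots\ge P_\ell$ in $\Omega$. Its *height* in layer $j$ is the function
$$F_j(z)=\sum_{\text{paths}}\max\{q\in\mathbb Z: P_j+q\in z\}.$$
Thus $F_1\le\dots\le F_\ell$ and $F_j(z+1)=F_j(z)+r$. The difference $F_j(y)-F_j(z)$ counts the translates of the points $P_j$ in $(z,y)$.

### 3.1 Charge as a minimum

Suppose that each layer $j$ has a multiset of $\alpha_j$ points, its *base letters*. Their translates are its *letters*, and $\#_j(z,y)$ is the number of them in $(z,y)$. A *letter flow* is a flow whose $j$th points are translates of distinct base letters of layer $j$, for every $j$. Equivalently,
$$0\le F_j(y)-F_j(z)\le \#_j(z,y)\qquad(z\le y).\tag{3.1}$$

Conversely, integer functions $F_1\le\dots\le F_\ell$ satisfying (3.1) and $F_j(z+1)=F_j(z)+r$ are the heights of a letter flow. Indeed, define points $P^s_j$ by $P_j^s\in z\iff s\le F_j(z)$, and take the paths $P^s$ with $-r<s\le0$.

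Consider letter flows of size $\alpha_j$ through layers $1,\dots,j$ whose paths start at base letters. A path ending at $P-c$, with $P$ a base letter, has *cost* $c$. Let $W_j$ be the least total cost, and put
$$E=\sum_jW_j.$$

Construct the *greedy paths* one after another. Each starts at the largest unused base letter of layer $1$. From $P$ it steps to the largest letter $\le P$ of the next layer whose base letter is unused. It stops when there is none.

**Lemma 1.** *The first $\alpha_j$ greedy paths attain $W_j$.*

*Proof.* Put $r=\alpha_j$. Let $F_i$ be the heights of these paths and $F_i'$ those of a competing flow. Clearly $F_1\le F_1'$.

Let $1<i\le j$ and fix a cut $z$. Among the letters of layer $i$ outside $z$, take the least whose base letter is unused by the first $r-1$ greedy paths. Let $y$ be the cut immediately before it. None of the first $r$ greedy steps into layer $i$, or their translates, crosses $y$. All letters in $(z,y)$ are used. By induction,
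$$F_i(z)=F_{i-1}(y)-\#_i(z,y)\le F_i'(y)-\#_i(z,y)\le F_i'(z).$$
In layer $j$ every base letter is used, so the total cost is $F_j(z)$ minus a constant. ∎

Suppose that $D=(z,z+1)$ contains the base letters of layer $1$. For each base letter $P$ define $d(P)$ by $P-d(P)\in D$. Read the layer numbers of the letters in $D$ from left to right, with larger numbers first at equal points. Call the resulting word $w$. The greedy paths trace the standard subwords in the definition of $\mathrm{ch}_{LS}(w)$. Hence
$$E=\mathrm{ch}_{LS}(w)+\sum_P d(P).\tag{3.2}$$

### 3.2 Interval systems

An *interval system* has, for each layer $j$, a translation-invariant family $\mathcal I_j$ of closed intervals of $\Omega$ with finitely many orbits, and translation-invariant multiplicities $\tau(I)\in\mathbb N$. Two distinct intervals of one layer are disjoint or nested, and share no endpoint. We also require:

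- **(I1)** If the left endpoint of $I'\in\mathcal I_{j+1}$ lies in an interval of $\mathcal I_j$, then it is the left endpoint of some $I\in\mathcal I_j$ with $I\supseteq I'$ and $\tau(I)\ge\tau(I')$.
- **(I2)** If the right endpoint of $I\in\mathcal I_j$ lies in an interval of $\mathcal I_{j+1}$, then it is the right endpoint of some $I'\in\mathcal I_{j+1}$ with $I'\supseteq I$ and $\tau(I')\ge\tau(I)$.

The maximal intervals of a layer are its *blocks*. The *capacity* of a block $B$ is the sum of $\tau(I)$ over the intervals $I\subseteq B$ of its layer. Let $B^-$ and $B^+$ be the cuts immediately before and after $B$. A cut $z$ *splits* $B$ if $B^-<z<B^+$.

A *block flow* is a flow whose $j$th points lie in blocks of layer $j$, such that the number of paths using the translates of any block is at most its capacity.

A *placement* puts $\tau(I)$ letters in each interval $I$, invariantly under translation. Every letter flow of a placement is a block flow. A placement is *regular* if one of the following holds for all $j$.

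- (a) At every point of a block of layer $j+1$, there are at least as many letters of layer $j+1$ as of layer $j$.
- (b) At every point of a block of layer $j$, there are at least as many letters of layer $j$ as of layer $j+1$.

Placing all letters at right endpoints satisfies (a), by (I2). Placing them all at left endpoints satisfies (b), by (I1).

**Proposition 2.** *Fix a regular placement and a block flow with heights $G_j$. There is a letter flow of the same size whose height $F_j$ equals $G_j$ at every cut that splits no block of layer $j$, for every $j$.*

*Proof.* Reversing both the order of $\Omega$ and the order of the layers exchanges (I1) with (I2), and (a) with (b). So we may assume (a).

Put $F_0=-\infty$. If $z$ splits no block of layer $j$, put $F_j(z)=G_j(z)$. If $z$ splits the block $B$ of layer $j$, put
$$F_j(z)=\max\{G_j(B^-),\ \ G_j(B^+)-\#_j(z,B^+),\ \ F_{j-1}(z)\}.\tag{3.3}$$

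*Claim: if $z$ splits no block of layer $j$, then $F_{j-1}(z)\le G_j(z)$.*

Unwind (3.3). Either $F_{j-1}(z)\le G_h(z)$ for some $h<j$, and the claim follows, or
$$F_{j-1}(z)=G_h(B_h^+)-\#_h(z,B_h^+),$$
where $z$ splits a block $B_g$ in each layer $h\le g<j$. In this case put $y_g=\min(B_h^+,\dots,B_g^+)$ for $h\le g<j$, and $y_j=z$. Let $u_g(y,y')$ be the total multiplicity of the intervals of $\mathcal I_g$ that begin in $(y,y')$.

Every interval of $\mathcal I_h$ beginning in $(z,y_h)$ is contained in $(z,y_h)$. Hence $u_h(z,y_h)\le\#_h(z,y_h)$.

Suppose that every interval of $\mathcal I_g$ beginning in $(z,y_g)$ is contained in $(z,y_g)$. Since $(z,y_g)\subseteq B_g$, (I1) gives the same property for $\mathcal I_{g+1}$, and it gives $u_{g+1}(z,y_g)\le u_g(z,y_g)$.

If $y_{g+1}<y_g$, then $y_{g+1}$ splits no block of layer $g+1$. So the containment property passes to $(z,y_{g+1})$, and every block of layer $g+1$ meeting $(y_{g+1},y_g)$ is contained in that set. The capacity bound now gives
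$$G_{g+1}(y_g)-G_{g+1}(y_{g+1})\le u_{g+1}(y_{g+1},y_g).$$
This is trivially true if $y_{g+1}=y_g$. Therefore
$$G_{g+1}(y_{g+1})-u_{g+1}(z,y_{g+1})\ \ge\ G_{g+1}(y_g)-u_{g+1}(z,y_g)\ \ge\ G_g(y_g)-u_g(z,y_g).$$
Chaining these inequalities for $g=h,\dots,j-1$ proves the claim.

The claim gives $F_{j-1}\le F_j$ everywhere. With the capacity bound, it also shows that (3.3) remains true at $z=B^\pm$. On $B^-\le z\le B^+$, each of the three terms in (3.3) satisfies (3.1). For the third term this follows from induction and (a). So their maximum satisfies (3.1). Between blocks $F_j$ is constant, and periodicity is clear. Thus the $F_j$ are the heights of a letter flow. ∎

## 4. Charge on $k$-shape tableaux

### 4.1 Corners

For a $k$-shape $\lambda$, call the elements of $X_\lambda=\{\lambda_i:i\ge1\}$ its *corners*. Thus $0$ is a corner, and $x>0$ is a corner exactly when $\lambda'_x>\lambda'_{x+1}$.

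The points $p_i(\lambda)=(\lambda_i^\circ,\mathrm{rs}(\lambda)_i)$ weakly decrease in the product order, and their coordinates sum to $\lambda_i$. So $\phi_\lambda(\lambda_i)=\lambda^\circ_i$ defines a nondecreasing map on $X_\lambda$. Its values are corners, because $(\lambda^\circ)'_x>(\lambda^\circ)'_{x+1}$ implies $\lambda'_x>\lambda'_{x+1}$ when $\mathrm{cs}(\lambda)$ is a partition. Every nonempty row has $\mathrm{rs}(\lambda)_i>0$, so $\phi_\lambda(x)<x$ for $x>0$.

Call two $k$-shapes $\lambda,\mu$ *aligned* if all the points $p_i(\lambda),p_i(\mu)$ together form a chain. Then $\phi_\lambda$ and $\phi_\mu$ glue to one nondecreasing map $\phi$ of $X_\lambda\cup X_\mu$ to itself.

**Lemma 3.** *Let $\lambda,\mu$ be $k$-shapes such that $\mu/\lambda$ and $\mathrm{rs}(\mu)/\mathrm{rs}(\lambda)$ are horizontal strips, possibly empty. Then $p_{i+1}(\mu)\le p_i(\lambda)\le p_i(\mu)$ for all $i$. In particular, the shapes are aligned.*

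*Proof.* Clearly $\lambda^\circ\subseteq\mu^\circ$. For $(i+1,c)\in\mu$, hook lengths satisfy $h_\mu(i+1,c)\le h_\lambda(i,c)$. Hence $\mu^\circ_{i+1}\le\lambda^\circ_i$. ∎

Now let $\Omega$ be the set of pairs $(d,u)$, where $d\in\mathbb Z$ and $u$ is a finite word in $1<2<\dots<\infty$. Order pairs by $d$, and then lexicographically by $u$, with a word preceding its extensions. Put $(d,u)+1=(d+1,u)$.

For a corner $x$, let $d$ be least with $\phi^dx=0$, and let $u=(\phi^{d-1}x,\dots,\phi x,x)$. Define
$$R(x)=(d,u),\qquad L(x)=(d,u\,\infty),$$
except that we put $R(0)=-\infty$. For corners of one shape, or of two aligned shapes, the definitions give
$$R(x)<L(x)<R(y)\ \ \text{ for }x<y,\qquad R(\phi x)+1\le R(x),\qquad L(x)<L(\phi x)+1.\tag{4.1}$$
The weak inequality is strict for $x>0$. Consequently, for corners $x>0$ and $z$, and for $q\ge0$,
$$R(x)<L(z)+q\iff\phi^qx\le z,\qquad R(x)+q<L(z)\iff x\le\phi^qz.\tag{4.2}$$
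A point $R(x)+q$ or $L(x)+q$ of $\Omega$ determines $x$, $q$, and which of the two types it has.

### 4.2 The interval system of a tableau

Let $S=\mu/\lambda$ be a strip and $X=X_\lambda\cup X_\mu$. Identify each nonempty row $i$ of $S$ with its set of columns $e_i=(\lambda_i,\mu_i]$. Its two ends are consecutive in $X$. Put
$$I_i=[L(\lambda_i),R(\mu_i)],\qquad \tau(I_i)=\mathrm{rs}(\mu)_i-\mathrm{rs}(\lambda)_i.$$

The sets $(\phi\lambda_i,\phi\mu_i]$ are disjoint, and their union consists of the columns where the interior grows. Since $\mathrm{cs}$ does not decrease, each such column contains a cell of $S$. So $(\phi\lambda_i,\phi\mu_i]$ is a union of rows of $S$, which we call the *children* of $e_i$. This makes the rows of $S$ a forest. Its *roots* cover exactly the modified columns.

The number $\tau(I_i)$ is $|e_i|$ minus the total length of the children of $e_i$. So $|e_i|$ is the sum of $\tau$ over the subtree at $e_i$. Summing over the rows that are not roots gives
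$$\sum_i\tau(I_i)\,\mathrm{depth}(e_i)=|\mu^\circ|-|\lambda^\circ|.\tag{4.3}$$

For a $k$-shape tableau $T$, let $\mathcal I_j$ consist of all translates of the intervals $I_i$ of $T_j/T_{j-1}$.

**Lemma 4.** *This is an interval system. Its blocks are the translates of the intervals of the roots, and the capacity of a block is the length of its root.*

*Proof.* Take rows $(x,y]$ and $(x',y']$ of $S=\mu/\lambda$, with intervals $I$ and $I'$, and let $q\ge0$. If $y\le\phi^qx'$ or $\phi^qy'\le x$, then $I+q$ and $I'$ are disjoint by (4.2). Otherwise $(x,y]\subseteq(\phi^qx',\phi^qy']$. Then the first row is a descendant of the second, $q$ generations down, and $I+q\subseteq I'$ by (4.1). This proves everything except (I1) and (I2).

For (I1), suppose that $z\in X$ and $L(z)+q\in[L(x),R(y)]$ for a row $(x,y]$ of $S$. If $q<0$, then (4.2) gives $\phi^{-q}z<y$, so $\phi^{-q}z\le x$. By (4.1), $L(z)+q<L(x)$, a contradiction. So $q\ge0$, and (4.1) and (4.2) give $\phi^qx\le z<\phi^qy$. Thus $z=\lambda_i<\mu_i$ for some row $i$ of $S$.

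A row of the next strip $\rho/\mu$ with left end $z$ must be row $i+1$. We have
$$\rho_{i+1}\le\mu_i,\qquad \mathrm{rs}(\rho)_{i+1}\le\mathrm{rs}(\mu)_i,\qquad \mathrm{rs}(\mu)_{i+1}=z-\phi z=\mathrm{rs}(\lambda)_i.$$
These give the containment and the inequality in (I1).

For (I2), suppose that $0<z\in X$ and $R(z)+q\in[L(x),R(y)]$. If $q<0$, then $\phi^{-q}z\ge y$, so $R(z)+q>R(y)$, a contradiction. So $q\ge0$ and $\phi^qx<z\le\phi^qy$. Thus $z=\mu_i>\lambda_i$ for some $i$.

A row of the previous strip $\lambda/\kappa$ with right end $z$ must be row $i-1$. Now (I2) follows from $\lambda_i\le\kappa_{i-1}$, $\ \mathrm{rs}(\lambda)_i\le\mathrm{rs}(\kappa)_{i-1}$ and $\mathrm{rs}(\mu)_i=\mathrm{rs}(\lambda)_{i-1}$. ∎

If $I$ is the interval of a root, say that the block $I+q$ has *level* $q$. The *block cost* of a path is the level of its first block minus the level of its last block. Let $M_j(T)$ be the least total block cost of a block flow of size $\alpha_j$ through layers $1,\dots,j$. Define
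$$\mathrm{Ch}(T)=\sum_{j=1}^{\ell}M_j(T)-|T_\ell^\circ|.$$
For a placement, the base letters will be the letters assigned to the untranslated intervals $I_i$.

**Proposition 5.** *Every placement satisfies $E\ge\mathrm{Ch}(T)$. Equality holds for regular placements.*

*Proof.* A base letter of a row of depth $\delta$ lies in a block of level $-\delta$. The first strip is a single root. By (4.3), a flow in the definition of $W_j$ has block cost equal to its cost plus $|T_j^\circ|-|T_{j-1}^\circ|$. Hence
$$W_j+|T_j^\circ|-|T_{j-1}^\circ|\ge M_j(T).$$

The heights at cuts splitting no block of a layer determine how many paths use each root of that layer. They therefore also determine the sum of the levels of the blocks used. So, for a regular placement, Proposition 2 turns an optimal block flow into a letter flow of the same block cost. Translating each path to start at a base letter gives equality. Now sum over $j$. ∎

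Applied to the right-endpoint placement, (3.2) gives an explicit nonnegative formula for $\mathrm{Ch}(T)$.

## 5. Agreement with the Lapointe–Pinto charge

**Proposition 6.** *If $T$ is a $k$-tableau or a $(k-1)$-tableau, viewed as a $k$-shape tableau, then $\mathrm{Ch}(T)=\mathrm{ch}(T)$.*

*Proof.* All shapes are $n$-cores, where $n=k+1$ or $n=k$. In both cases the interior consists of the cells of hook length at least $n$.

**The abacus.** Represent $T_j$ by *beads* at the integers $(T_j)_i-i+j$, for $i\ge1$, and *holes* elsewhere. All negative integers are beads. Each residue class modulo $n$, or *runner*, has beads before its *first hole* and holes from there on.

By (F1), the passage from $T_{j-1}$ to $T_j$ is given by a set $A_j$ of $\alpha_j$ runners. Positions on these runners keep their contents. The content of any other position moves to the next position whose runner is not in $A_j$. The new cells correspond to the holes $z$ that are jumped over by a bead, and lie on the diagonals $z-j+1$. The condition on $A_j$ is that each of its runners contains such a hole.

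If $z$ is jumped over by a bead, so is $z-n$. Thus the highest cells of the various residues correspond to the set $J_j$ of first holes on the runners of $A_j$.

**A regular placement.** Let $N_j(z)$ count the holes $\le z$ of $T_j$, and put $\xi_j(z)=(N_j(z),N_j(z-n),\dots)$. Form points $\mathsf r_j(z),\mathsf l_j(z)$ from this sequence just as $R(x),L(x)$ were formed from $(x,\phi x,\dots)$. If $z$ is the bead of a row of length $x$, the two sequences are equal.

For a first hole $v$ of $T_j$, put $\Theta_j(v+qn)=\mathsf r_j(v)+q$. This defines $\Theta_j:\mathbb Z\to\Omega$. Dropping the subscript, we have $\xi(z)=\xi(z-1)$ if $z$ is a bead, and $\mathsf l(z-1)<\mathsf r(z)$ if $z$ is a hole. Comparing words with their prefixes, as in (4.1), gives
$$\mathsf l(z-1)<\Theta(z)\le\mathsf r(z)\quad(z\text{ a hole}),\qquad \mathsf r(z)<\Theta(z)<\mathsf l(z)\quad(z\text{ a bead}).\tag{5.1}$$
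So $\Theta(z-1)<\Theta(z)$ when $z$ is a hole. By periodicity, $\Theta$ is strictly increasing.

If $z$ is jumped over by a bead in step $j$, then $\xi_{j-1}(z)=\xi_j(z)$. In particular $\Theta_{j-1}$ and $\Theta_j$ agree on $J_j$. Take $\Theta_j(J_j)$ as the base letters of layer $j$.

Suppose that row $i$ of the $j$th strip $\mu/\lambda$ has $\sigma>0$ cells, and let $\beta$ be the bead of that row in $T_{j-1}$. Then $I_i=[\mathsf l_{j-1}(\beta),\mathsf r_{j-1}(\beta+\sigma)]$. By (5.1),
$$\Theta_{j-1}(z)\in I_i\iff\beta<z\le\beta+\sigma.$$
These $\sigma$ holes lie on runners of $A_j$. Exactly $\sigma-(\mu_i^\circ-\lambda_i^\circ)=\tau(I_i)$ of them are first holes, so we have a placement. Any letter of layer $j-1$ in $I_i$ is the image of one of these holes, so the placement satisfies (a).

By Proposition 5, $\mathrm{Ch}(T)$ is the number $E$ for the base letters $J_j\subset\mathbb Z$, with translation by $n$.

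**The indices.** The greedy paths for the sets $J_j$ are the sequences of §1.1. Consider a greedy step from $v\in J_j$ to $v'\in J_{j+1}$, with cells $u,u'$ on diagonals $c,c'$. It changes the cost by
$$\lceil(v'-v)/n\rceil=\lceil(c'-c+1)/n\rceil.$$
If $u$ is weakly above $u'$, then $c'>c$. So this change equals the change of index in §1.1, except possibly in two cases.

1. $c'>c$ and $c'\equiv c$. Then $v'-1$ is a hole of $T_j$ on the runner of $v$. Since a bead jumps over $v'$, that runner belongs to $A_{j+1}$.
2. $u'$ is strictly above $u$ and $c'\ge c$. By semistandardness, $u'$ is one row above $u$, and that row contains $j+1$ on all the diagonals $c-1,\dots,c'$.

In either case $v'\equiv v+s$ for some $0<s<n$, and the runners of $v,\dots,v+s$ all belong to $A_{j+1}$. Since $v'$ was still unused, no earlier path entered the runners of $v,\dots,v+s-1$ from outside at this step. So each earlier path on one of those runners stayed on its own runner. The runner of $v$ was therefore unused and would have been chosen. Thus neither case occurs, and Lemma 1 gives $E=\mathrm{ch}(T)$. ∎

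We record two consequences. First, (3.2) gives
$$\mathrm{ch}(T)=\mathrm{ch}_{LS}(w)+\sum_j\sum_{v\in J_j}\lfloor v/n\rfloor,\tag{5.2}$$
where $w$ lists, for the runners $0,\dots,n-1$ in turn, the $j$ whose set $A_j$ contains that runner, in decreasing order. Formulas of a similar kind appear in [D, DM].

Second, for $k\ge|\alpha|$ the $k$-tableaux of weight $\alpha$ are the ordinary semistandard tableaux. The placement above then puts a cell of column $c$ at the point $(1,c)$. So (3.2) gives the ordinary charge of the column reading word, and $\mathrm{ch}=\mathrm{ch}_{LS}$.

## 6. Proof of Theorem A

**Lemma 7.** *In a square (2.1), suppose that $m$ is empty or that $S=\mu/\lambda$ is maximal.*

1. *If $m$ is a row move or is empty, then $\nu_i^\circ\le\mu_i^\circ$ for every modified row $i$ of $S$.*
2. *If $m$ is a column move or is empty, then $m$ has no cell in a modified column of $S$.*

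*Proof.* Both statements are trivial for empty $m$.

(1) Suppose that $c=\mu_i^\circ+1\le\nu_i^\circ=c'$. Since $\nu'_{c'}\le\lambda'_c+1$,
$$k+1\le h_\nu(i,c')=\mathrm{rs}(\lambda)_i+1+\nu'_{c'}-i\le\mathrm{rs}(\mu)_i+\lambda'_c+1-i\le h_\mu(i,c)+1\le k+1.$$
Equality throughout gives $h_\mu(i,c)=k$ and $\mu'_c=\lambda'_c$. Since $c-1\in X_\mu$, column $c$ has an addable cell. That cell is an augmentable corner, contrary to (F2).

(2) The interior does not grow from $\lambda$ to $\mu$ in a modified column $c$. If $m$ has a cell there, then $(\nu^\circ)'_c>(\mu^\circ)'_c$, because $m$ preserves $\mathrm{cs}$. The transpose of the computation in (1) shows that $h_\mu(i,c)=k$ for $i=(\mu^\circ)'_c+1$, and that row $i$ has an addable cell. This is again an augmentable corner. ∎

A *row ladder* is a pair $T,U$ of $k$-shape tableaux such that each $m_j=U_j/T_j$ is empty or a row move, and $T_{j+1}/T_j$ is maximal whenever $j<\ell$ and $m_j$ is nonempty. Define *column ladders* in the same way with column moves.

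**Proposition 8.** *For a row ladder, $\mathrm{Ch}(T)=\mathrm{Ch}(U)$.*

*Proof.* Consider one square (2.1) of the ladder. Its two strips have the same modified rows, with the same multiplicities.

The shapes $\mu$ and $\nu$ are aligned. Points with different row indices are comparable through $\lambda$, by Lemma 3. The points $p_i(\nu)$ and $p_i(\mu)$ have the same second coordinate unless row $i$ is modified. In that case $p_i(\nu)<p_i(\mu)$ by Lemma 7.

For a modified row $i$ we thus have $\lambda_i\le\nu_i<\mu_i\le\eta_i$. Applying (4.1) to the three aligned pairs gives
$$L_\lambda(\lambda_i)\le L_\nu(\nu_i)<R_\mu(\mu_i)\le R_\eta(\eta_i).$$
So the right-endpoint placement of $T$ is also a placement of $U$, with the same base letters. Likewise, the left-endpoint placement of $U$ is a placement of $T$. Proposition 5 now gives both $\mathrm{Ch}(T)\ge\mathrm{Ch}(U)$ and $\mathrm{Ch}(U)\ge\mathrm{Ch}(T)$. ∎

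**Lemma 9.** *Let $\nu/\lambda$ be a column move. Let $x>0$ and $z$ be corners of both shapes, and suppose that the move avoids columns $x$ and $z+1$. Then, for every $q\in\mathbb Z$, the inequality $R(x)+q<L(z)$ holds for $\lambda$ if and only if it holds for $\nu$.*

*Proof.* Put $\pi=\phi_{\lambda'}$, so that $\pi(\lambda'_c)=(\lambda^\circ)'_c$. Given a column $c$, choose a column $\bar c$ with $\lambda'_{\bar c}=\pi(\lambda'_c)$. Then $c\le\lambda_i^\circ\iff\bar c\le\lambda_i$ for all $i$. Iterating gives, for $s\ge0$,
$$x\le\phi^sz\iff\pi^s(\lambda'_x)>\lambda'_{z+1},\qquad \phi^sx\le z\iff\pi^s(\lambda'_{z+1})<\lambda'_x.$$
The same holds for $\nu$. By Lemma 3, $\lambda'$ and $\nu'$ are aligned, so the right-hand conditions are the same for the two shapes. Now use (4.2). ∎

**Proposition 10.** *For a column ladder, $\mathrm{Ch}(T)=\mathrm{Ch}(U)+|m_\ell|$.*

*Proof.* Write $S_j=T_j/T_{j-1}$ and $\tilde S_j=U_j/U_{j-1}$. These strips have the same modified columns, which $m_{j-1}$ avoids by Lemma 7. So they have the same cells in those columns, and hence the same roots. This identifies the blocks of $T$ with those of $U$, preserving levels and capacities.

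Both strips are horizontal and $S_j\sqcup m_j=m_{j-1}\sqcup\tilde S_j$. So for each column $c$,
$$c\text{ meets }S_j\text{ and avoids }m_{j-1}\iff c\text{ meets }\tilde S_j\text{ and avoids }m_j.\tag{6.1}$$

A sequence of blocks $B_1,B_2,\dots$ carries a path if and only if it has no *obstruction*, meaning a pair $h<j$ with $\max B_h<\min B_j$. We show that a sequence is obstructed in $T$ if and only if it is obstructed in $U$.

In either tableau, take an obstruction with $j-h$ minimal. Then $\max B_h$ and $\min B_j$ both lie in every $B_g$ with $h<g<j$. Let $x$ be the last column of the root of $B_h$, and let $z+1$ be the first column of the root of $B_j$.

*Suppose that the obstruction is in $T$.* By repeated use of (I2), $x$ is the last column of a row of each of $S_h,\dots,S_{j-1}$. Column $x$ avoids $m_{h-1}$. By (6.1), it meets $\tilde S_g$ and avoids $m_g$ for $h\le g<j$.

A corner $x$ remains a corner when a horizontal strip adds a cell to column $x$. So $x$ is a corner of both $T_g$ and $U_g$ for $h\le g<j$. By alignment, neither $R_{T_g}(x)$ nor $R_{U_g}(x)$ depends on $g$ in this range. Also $z$ is a corner of $T_{j-1}$ and $U_{j-1}$, and column $z+1$ avoids $m_{j-1}$. Lemma 9, applied to $m_{j-1}$, shows that $(h,j)$ is an obstruction in $U$.

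*Suppose that the obstruction is in $U$.* By repeated use of (I1), $z+1$ is the first column of a row of each of $\tilde S_j,\dots,\tilde S_{h+1}$. This column avoids $m_{j-1}$. By (6.1), it meets $S_{g+1}$ and avoids $m_g$ for $h\le g<j$.

A corner $z$ remains a corner when a horizontal strip meeting column $z+1$ is removed. So $z$ is a corner of both $T_g$ and $U_g$ for $h\le g<j$, and neither $L_{T_g}(z)$ nor $L_{U_g}(z)$ depends on $g$. Also $x$ is a corner of $T_h$ and $U_h$, and column $x$ avoids $m_h$. Lemma 9, applied to $m_h$, shows that $(h,j)$ is an obstruction in $T$.

Therefore $M_j(T)=M_j(U)$ for all $j$. Since $m_\ell$ preserves $\mathrm{cs}$, we have $|U_\ell^\circ|-|T_\ell^\circ|=|m_\ell|$, and the result follows. ∎

*Proof of Theorem A.* There is a sequence of $k$-shape tableaux from $Q$ to $Q'$ in which consecutive terms form ladders, and whose nonempty last moves form $\mathbf p$. To see this, use (F3) and induct on the number of strips:

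- extend a ladder whose last move is nonempty by its pushout square;
- extend a ladder whose last move is empty by the same strip on both sides;
- for each augmentation, insert a new ladder whose earlier moves are all empty.

Propositions 8 and 10 give $\mathrm{Ch}(Q)=\mathrm{Ch}(Q')+\mathrm{ch}(\mathbf p)$. Proposition 6 completes the proof. ∎

## 7. Proof of Theorems B and C

**Step 1: a Schur positive family.** Theorem A gives
$$K^{(k)}_{\lambda\alpha}=\sum_\delta b^{(k)}_{\delta\lambda}K^{(k-1)}_{\delta\alpha}\qquad(\alpha_1\le k-1).\tag{7.1}$$
This is the second assertion of Theorem C.

By (F1), the matrix $K^{(k)}$ is triangular with powers of $t$ on the diagonal. So we may define symmetric functions $\mathcal A^{(k)}_\lambda$ over $\mathbb Q(t)$ by
$$H_\alpha=\sum_\lambda K^{(k)}_{\lambda\alpha}\mathcal A^{(k)}_\lambda\qquad(\alpha_1\le k).\tag{7.2}$$
By (7.1),
$$\mathcal A^{(k-1)}_\delta=\sum_\lambda b^{(k)}_{\delta\lambda}\mathcal A^{(k)}_\lambda.\tag{7.3}$$
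Both theorems follow once we prove $\mathcal A^{(k)}_\lambda=s^{(k)}_\lambda$.

For $k\ge|\lambda|$ we have $\mathcal A^{(k)}_\lambda=s_\lambda$, by (F6) and the end of §5. By (7.3), every $\mathcal A^{(k)}_\lambda$ has Schur coefficients in $\mathbb N[t]$. By triangularity it involves only the $s_\nu$ with $\nu\trianglerighteq\lambda$. Taking the coefficient of $s_\alpha$ in (7.2) shows that $s_\alpha$ has coefficient $1$ in $\mathcal A^{(k)}_\alpha$. By (F4) we may therefore write
$$\mathcal A^{(k)}_\mu=\sum_{\lambda\trianglerighteq\mu}C^{(k)}_{\lambda\mu}s^{(k)}_\lambda,\qquad C^{(k)}_{\mu\mu}=1.$$

**Step 2: a second triangularity.** By (F5), $\mathcal A^{(k)}_\lambda$ and $s^{(k)}_\lambda$ agree at $t=1$. Both are Schur positive, so they have the same Schur support. By (F4) and (F5), this support has greatest element $(\lambda^*)'$ in dominance order.

Among the $\lambda$ with $C^{(k)}_{\lambda\mu}\ne0$, take any for which $(\lambda^*)'$ is maximal. The term $s_{(\lambda^*)'}$ cannot cancel, so it occurs in $\mathcal A^{(k)}_\mu$. It follows that
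$$C^{(k)}_{\lambda\mu}\ne0\ \Longrightarrow\ (\lambda^*)'\trianglelefteq(\mu^*)'.\tag{7.4}$$

**Step 3: shift invariance.** Put $n=k+1$. Let $\kappa$ be an $n$-core with at most $j$ rows, with beads at $\kappa_i-i+j$. Insert a new runner on the left: move position $qn+a$, for $0\le a<n$, to $q(n+1)+a+1$, and make $q(n+1)$ a hole exactly when $q\ge0$. This defines a bijection $\mathrm{ins}_j$ onto the $(n+1)$-cores with exactly $j$ rows.

The entry of $\mathrm{rs}$ belonging to a bead is the number of first holes before it. The entry of $\mathrm{cs}$ belonging to a hole is the number of beads in the period starting at that hole. Hence
$$\mathrm{rs}(\mathrm{ins}_j\kappa)=\mathrm{rs}(\kappa)+1^j,\qquad \mathrm{cs}(\mathrm{ins}_j\kappa)=\mathrm{cs}(\kappa)\cup\gamma_j(\kappa).\tag{7.5}$$
Here $\gamma_j(\kappa)$ lists the numbers of beads in $[qn,(q+1)n)$ for $q=0,1,\dots$. It is a partition of $j$, and insertion does not change it.

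Let $T$ be a $k$-tableau of weight $\alpha$, padded with empty strips to have $\ell$ steps. Then $(\mathrm{ins}_jT_j)_j$ is a $(k+1)$-tableau of weight $\alpha+1^\ell$. Indeed, each $A_j$ gains the new runner, whose first hole $0$ is always jumped over by a bead.

Conversely, a $(k+1)$-tableau with $\ell$ steps and exactly $\ell$ rows adds a cell to the first column at every step. So runner $0$ belongs to every $A_j$ and can be removed.

In (5.2), this bijection preserves the sum and replaces $w$ by $(\ell\cdots21)w$. By (F6), the new word is Knuth equivalent to $w(\ell\cdots21)$, whose charge is $\mathrm{ch}_{LS}(w)$. Thus, for partitions with at most $\ell$ parts,
$$K^{(k+1)}_{\lambda+1^\ell,\,\alpha+1^\ell}=K^{(k)}_{\lambda\alpha}.$$

Apply $e_\ell^\perp$ to the expansion (7.2) of $H_{\alpha+1^\ell}$ for $k+1$. All its indexing partitions have at most $\ell$ parts, and the terms with fewer parts are annihilated. By (F4) and triangularity, $e_\ell^\perp \mathcal A^{(k+1)}_{\lambda+1^\ell}=\mathcal A^{(k)}_\lambda$. The functions $s^{(k)}_\lambda$ satisfy the same identity, so
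$$C^{(k+1)}_{\lambda+1^\ell,\,\mu+1^\ell}=C^{(k)}_{\lambda\mu}\qquad(\ell\ge|\mu|).\tag{7.6}$$

**Step 4: rigidity.** Suppose that $C^{(k)}_{\lambda\mu}\ne0$. Put $\kappa=\mathfrak c_k(\lambda)$ and $\rho=\mathfrak c_k(\mu)$, and fix $\ell\ge|\mu|$. Apply (7.6) $N$ times, and then apply (7.4) for $k+N$. By (7.5),
$$(\lambda^*)'+N\gamma_\ell(\kappa)'\ \trianglelefteq\ (\mu^*)'+N\gamma_\ell(\rho)'.$$
Letting $N\to\infty$ gives $\gamma_\ell(\kappa)\trianglerighteq\gamma_\ell(\rho)$. Both are partitions of $\ell$, so comparing their tails gives
$$\#\{i:\kappa_i-i\ge qn-\ell\}\le\#\{i:\rho_i-i\ge qn-\ell\}\qquad(q\ge0).$$

Every integer has the form $qn-\ell$ with $q\ge0$ and $\ell\ge|\mu|$. Therefore $\kappa\subseteq\rho$. Since $|\lambda|=|\mu|$, (F1) forces $\kappa=\rho$.

So $C^{(k)}$ is the identity matrix and $\mathcal A^{(k)}_\lambda=s^{(k)}_\lambda$. Equation (7.2) is now Theorem B, and (7.3) is the first assertion of Theorem C. ∎
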